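\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\DD{\mathbb{D}}
\def\OO{\mathcal{O}}
\def\XX{\mathcal{X}}
\def\kk{\Bbbk}
\def\mm{\mathfrak{m}}
\def\eps{\varepsilon}
\def\QHD{{$\mathbb{Q}\text{HD}$ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\title{\QHD smoothings in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wahl's conjecture, recently proved, says that a complex surface singularity with a rational homology disk smoothing is weighted homogeneous, with at most four arms in its resolution graph. We show that the analogous statement is false in every positive characteristic, and also in mixed characteristic, where the smooth fiber has characteristic zero. For every prime $p$ and every finite tree we construct a rational singularity in characteristic $p$ whose resolution graph contains a subdivision of the tree and which has a smoothing with Milnor number zero. We also determine in which characteristics the combinatorial smoothings of Beke's cluster graphs are realized.
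\end{abstract}
\maketitle

\section{Introduction}

A smoothing of a normal surface singularity is a rational homology disk ($\Q$HD) smoothing if its Milnor fiber has the rational cohomology of a point. Wahl found the first examples \cite{Wa81} and conjectured that the known weighted homogeneous ones are the only ones \cite{Wa11}. After work of Stipsicz--Szab\'o--Wahl \cite{SSW}, Bhupal--Stipsicz \cite{BS}, Fowler \cite{Fo} and Beke \cite{Be}, the conjecture was proved by Beke--Park--Shin--Stipsicz \cite{BPSS} and by Park--Shin \cite{PS}. Over $\C$, the resolution graph therefore has at most one node, of degree at most four.

The Milnor fiber, and with it the notion of a \QHD smoothing, is defined over any complete discrete valuation ring through $\ell$-adic vanishing cycles. One can then ask how much of the classification survives when the singularity lies in characteristic $p$. We show that for no prime $p$ is there a bound on the number of nodes, on their degrees, or on the depth to which they are nested.

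\begin{theorem}\label{thm:main}
Let $\kk$ be an algebraically closed field of characteristic $p>0$ and let $T$ be a finite tree. There are an integer $e$ and a minimal rational graph $\Gamma$, containing a subdivision of $T$, with the following property. Let $\OO$ be either $\kk[[t]]$ or a discrete valuation ring finite over the Witt ring $W(\kk)$ with ramification index at least $e$. Then some rational singularity over $\kk$ with minimal resolution graph $\Gamma$ has a \QHD smoothing over $\OO$.
\end{theorem}

The graphs, the bound $e$ and the equations of the smoothings are explicit; see Theorem~\ref{thm:tower}. In the mixed characteristic case the Milnor fiber is a scheme of characteristic zero, so it is the residue characteristic that decides whether the classification holds.

The classification of star-shaped graphs fails as well. In \cite[Section 5]{Be} Beke lists graphs which pass the combinatorial test for a \QHD smoothing, among them the cluster graphs $Cl(k,n)$, which have $k+1$ arms. We determine when his incidence pattern is realized by actual curves, that is, by a picture in the sense of Definition~\ref{def:picture}.

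\begin{theorem}\label{thm:cluster}
Let $k,n\geq3$ and let $\kk$ be algebraically closed of characteristic $p\geq 0$. The combinatorial smoothing of $Cl(k,n)$ is realized by a picture over some complete discrete valuation ring with residue field $\kk$ if and only if $p>0$ and $n-1$ is a power of $p$. In this case it is realized over every such ring in which $p$ has valuation at least $n-2$, and it gives a \QHD smoothing. The $k+1$ points where the arms meet the central curve can be prescribed arbitrarily.
\end{theorem}

Thus singularities with \QHD smoothings have arbitrarily many moduli in characteristic $p$, whereas over $\C$ they have none. For $n=3$ the smoothing exists over the unramified ring $W(\overline{\mathbb F}_2)$.

Over $\C$, much of the interest in \QHD smoothings comes from the rational blowdown of Fintushel--Stern \cite{FS} and from its algebraic version, which produces surfaces with small Betti numbers. Lee--Nakayama \cite{LN} carried the algebraic version over to positive and mixed characteristic for the classical cyclic quotient singularities. Our results show that far more local models are available there. The complex list is also known to be incomplete symplectically: Beke--Plamenevskaya--Starkston \cite{BPS} found Stein rational homology disks for a family of graphs with two nodes, and suggested that arbitrarily many nodes might occur. Their graphs satisfy the constraints derived in \cite{SSW} from Donaldson's theorem. Ours in general do not, and they give no new symplectic fillings.

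We use the picture deformations of de Jong--van Straten \cite{dJvS98}, in which a \QHD smoothing corresponds to an arrangement with as many marked points as curves. Their theory is complex analytic, so we prove the part we need over a discrete valuation ring, using a variant of the equations in \cite{dJvS94}. The new ingredient is a recursion. We encode an arrangement by polynomials congruent to $x^d$ modulo a parameter $\eps$. When $d$ is a power of $p$, the identity $(x-a)^d=x^d-a^d$ lets us put any number of translates of the arrangement side by side without creating intersections. We then replace the set of marked points of each curve by its complement, a device which appears at the combinatorial level in \cite[Section 5]{Be}. This adds a layer of nodes to the graph. For a suitable number of translates the new degree is again a power of $p$, and the process can be repeated.

Section~\ref{sec:prelim} recalls the complex classification and the Milnor fiber over a discrete valuation ring. Section~\ref{sec:pictures} turns pictures into smoothings and computes their cohomology. Section~\ref{sec:recursion} contains the recursion and Section~\ref{sec:graphs} the proof of Theorem~\ref{thm:main}. Section~\ref{sec:stars} treats star-shaped graphs and proves Theorem~\ref{thm:cluster}.

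\subsection{Notation}
Throughout, $\OO$ is a complete discrete valuation ring with uniformizer $t$, valuation $v$, fraction field $K$, and algebraically closed residue field $\kk$ of characteristic $p$. We normalize $v(t)=1$, and $v(p)=\infty$ if $p=0$ in $\OO$. A bar on an element or a polynomial denotes reduction modulo $t$.

We write $\mm=(t,x)\subset\OO[x]$, and $o$ for the corresponding point of $\mathbb A^1_\OO$. A polynomial outside $\mm$ is a \emph{local unit}. Local units take unit values on $t\OO$, and translating $x$ by an element of $t\OO$ does not change the class of a polynomial modulo $\mm$. For a finite set $S\subset t\OO$ we put
\[
\psi_S=\prod_{\xi\in S}(x-\xi).
\]

A \emph{node} of a graph is a vertex of degree at least three. A \emph{minimal rational graph} is the minimal resolution graph of a rational singularity with reduced fundamental cycle. By a \emph{chain of length $j$} we mean a path of $j\geq0$ vertices, all with framing $-2$.

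\section{Preliminaries}\label{sec:prelim}

\subsection{The complex classification}
The following is stated for comparison and is not used in the proofs.

\begin{theorem}[\cite{SSW,BS,Fo,BPSS,PS}]\label{thm:complex}
A normal complex surface singularity with a \QHD smoothing is rational and weighted homogeneous. Its minimal resolution graph is linear, or star-shaped with three or four arms. Each graph carries only finitely many such singularities.
\end{theorem}

\subsection{Smoothings over a discrete valuation ring}

\begin{definition}
Let $(X,0)$ be a normal surface singularity over $\kk$. A \emph{smoothing of $(X,0)$ over $\OO$} is a flat $\OO$-scheme $\XX$ of finite type with smooth generic fiber, whose special fiber is a normal surface having $(X,0)$ as its only singularity. Its \emph{Milnor fiber} is
\[
M=\Spec\bigl(\OO^{\,\mathrm{sh}}_{\XX,0}\otimes_\OO\overline K\bigr),
\]
where $\mathrm{sh}$ denotes strict henselization. It is a \emph{\QHD smoothing} if the reduced \'etale cohomology $\widetilde H^*(M,\Q_\ell)$ vanishes for every prime $\ell\neq p$.
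\end{definition}

The groups $\widetilde H^*(M)$ are the stalks at $0$ of the vanishing cycles \cite[Exp.~XIII]{SGA7}. For a complex algebraic family they agree with the reduced cohomology of the usual Milnor fiber \cite[Exp.~XIV]{SGA7}. We ignore Tate twists and write $\Lambda=\Z/\ell^m$. We will compute $\widetilde H^*(M)$ with the following standard sequence.

\begin{lemma}\label{lem:sequence}
Let $B\subset\mathbb A^1_\OO$ be an open neighborhood of $o$, let $\pi:\XX\to B$ be proper, and put $F=\pi^{-1}(o)$. Suppose that $\XX$ is smooth over $\OO$ at every point of $F$ except a closed point $0$. Put $\DD=\Spec(\OO^{\,\mathrm{sh}}_{B,o}\otimes_\OO\overline K)$. Then $\widetilde H^*(\DD,\Lambda)=0$, and there is an exact sequence
\[
\cdots\to H^i(F,\Lambda)\xrightarrow{\ \mathrm{sp}\ }H^i(\XX\times_B\DD,\Lambda)\to\widetilde H^i(M,\Lambda)\to H^{i+1}(F,\Lambda)\to\cdots .
\]
The map $\mathrm{sp}$ respects the first Chern classes of line bundles on $\XX$.
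\end{lemma}

\begin{proof}
Smooth morphisms are locally acyclic \cite[Exp.~XV]{SGA4}. This gives the first claim, and shows that the restriction of $R\Phi\Lambda$ to $F$ is supported at $0$. Nearby cycles commute with proper direct images \cite[Exp.~XIII]{SGA7}, so $R\Gamma(F,R\Psi\Lambda)=R\Gamma(\XX\times_B\DD,\Lambda)$. The sequence now comes from the triangle $\Lambda\to R\Psi\Lambda\to R\Phi\Lambda$. Proper base change identifies $H^i(F,\Lambda)$ with the cohomology of $\XX\times_B\Spec\OO^{\,\mathrm{sh}}_{B,o}$, and under this identification $\mathrm{sp}$ is a pullback. This proves the last claim.
\end{proof}

\section{Pictures and their smoothings}\label{sec:pictures}

In this section $p$ is arbitrary.

\begin{definition}\label{def:picture}
A \emph{picture} over $\OO$ consists of a finite set $V\subset t\OO$, subsets $C_1,\dots,C_N$ covering $V$ with $N\geq2$, and polynomials $g_1,\dots,g_N\in\OO[x]$, such that for all $i\neq j$:
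\begin{enumerate}
\item[(P1)] $\emptyset\neq C_i\cap C_j\neq C_i$;
\item[(P2)] $g_i-g_j=u_{ij}\,\psi_{C_i\cap C_j}$ for a local unit $u_{ij}$.
\end{enumerate}
\end{definition}

Here $C_i$ is the set of $x$-coordinates of the marked points on the curve $Y=g_i(x)$. By (P2), the reductions $\bar g_i$ and $\bar g_j$ have contact of order exactly $|C_i\cap C_j|$ at $x=0$.

\begin{definition}\label{def:graph}
Given a picture, take a path with $|C_i|$ vertices for each $i$, and identify the first $|C_i\cap C_j|$ vertices of the $i$th and $j$th paths. This gives a tree $\widetilde\Gamma$, rooted at the common first vertex, with $N$ terminal vertices. Give a vertex with $s$ children the framing $-1-s$. The \emph{graph $\Gamma$ of the picture} is obtained from $\widetilde\Gamma$ by deleting the terminal vertices.
\end{definition}

The set system $(V,(C_i))$ is then a combinatorial smoothing of $\Gamma$ in the sense of \cite{Be}. Its \emph{incidence map} $I:\Z^N\to\Z^V$ sends the $i$th basis vector to the indicator function of $C_i$. Over $\C$ the next theorem is due to de Jong--van Straten \cite{dJvS94,dJvS98}.

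\begin{theorem}\label{thm:picture}
A picture over $\OO$ with graph $\Gamma$ determines a smoothing over $\OO$ of a rational singularity with reduced fundamental cycle and minimal resolution graph $\Gamma$. The map $I$ is injective, and for every prime $\ell\neq p$,
\[
\widetilde H^2(M,\Z_\ell)\cong\coker(I)\otimes\Z_\ell,\qquad \widetilde H^i(M,\Z_\ell)=0\quad(i\neq2).
\]
In particular, if $|V|=N$ it is a \QHD smoothing.
\end{theorem}

The proof occupies the rest of the section.

\subsection{The equations}
After subtracting $g_1$ from every $g_i$ we may assume that $g_1=0$. Then all $g_i$ lie in $\mm$. Let $B=\Spec R$ be an affine open neighborhood of $o$ in $\mathbb A^1_\OO$ on which all $u_{ij}$ are invertible. Note that every open neighborhood of $o$ contains the sections $x=\xi$ for $\xi\in V$. Put
\[
\psi_i=\psi_{C_i},\qquad a_{ij}=\frac{\psi_j}{g_i-g_j}=\frac{\psi_{C_j\setminus C_i}}{u_{ij}}\in R .
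\]
By (P1), all $\psi_i$ and $a_{ij}$ vanish at $o$. Let $\XX\subset\PP^{N+1}_B$, with coordinates $(w:y:z_1:\dots:z_N)$, be defined by
\begin{equation}\label{eq:X}
yz_i=g_iwz_i+\psi_iw^2,\qquad z_iz_j=w\,(a_{ij}z_i+a_{ji}z_j)\quad(i\neq j),
\end{equation}
and let $\pi:\XX\to B$ be the projection. The fiber $F=\pi^{-1}(o)$ is given by $yz_i=z_iz_j=0$. It is the reduced union of $N+1$ lines through the point $0=(1:0:\dots:0)$. The subscheme $w=0$ is the disjoint union of $N+1$ sections: $\Sigma_0$, on which $y\ne0$, and $\Sigma_i$, on which $z_i\neq0$.

\begin{lemma}\label{lem:flat}
The morphism $\pi$ is flat and the $\Sigma_i$ are Cartier divisors. Over a point of $B$ where no $\psi_i$ vanishes, the fiber of $\pi$ is a smooth rational curve.
\end{lemma}

\begin{proof}
The equations \eqref{eq:X} rewrite a monomial involving two of the variables $y,z_1,\dots,z_N$ in terms of monomials of lower degree in these variables. So the graded ring they define is spanned over $R$ by the monomials $w^b$, $w^by^c$ and $w^bz_i^c$, with $b\geq0$ and $c\geq1$. The substitution
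\begin{equation}\label{eq:param}
w=W,\qquad y=WY,\qquad z_i=W\frac{\psi_i}{Y-g_i}
\end{equation}
satisfies \eqref{eq:X}, because
\[
\frac{1}{(Y-g_i)(Y-g_j)}=\frac1{g_i-g_j}\Bigl(\frac1{Y-g_i}-\frac1{Y-g_j}\Bigr).
\]
By uniqueness of partial fractions it sends the spanning monomials to linearly independent elements of $\operatorname{Frac}(R)(Y)[W]$. Hence the graded ring is a domain and is free over $R$. This proves the first sentence.

At a point of $B$ where no $\psi_i$ vanishes, the values of the $g_i$ are distinct by (P2). The same argument over the residue field identifies the fiber with the image of $\PP^1$ under the complete linear system $|\infty+\sum_i[g_i]|$, which is a rational normal curve.
\end{proof}

Since $\pi$ is proper and flat and $F$ is reduced, we may shrink $B$ so that all fibers of $\pi$ are geometrically reduced. For $L=K$ or $L=\kk$, the surface $\XX_L$ is then flat over the smooth curve $B_L$, with reduced fibers and smooth connected generic fiber. It is therefore normal and irreducible. As $\bar\psi_i=x^{|C_i|}$, Lemma~\ref{lem:flat} also shows that $\pi$ is smooth at every point of $\XX_\kk$ except $0$.

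\subsection{The two fibers}
We define a blowup $Z_L$ of $\PP^1\times B_L$, where $Y$ is the coordinate on $\PP^1$.

To get $Z_K$, blow up one point for each $\xi\in V$, namely $(x,Y)=(\xi,g_i(\xi))$ for any $i$ with $\xi\in C_i$. Call the exceptional curve $E_\xi$. By (P2), the curve $Y=g_j$ passes through this point exactly when $\xi\in C_j$. Two of the curves meet only at such points, and transversally.

To get $Z_\kk$, blow up, for each $i$, the first $|C_i|$ infinitely near points of the smooth curve $Y=\bar g_i$ at the origin. The $i$th and $j$th curves share exactly $|C_i\cap C_j|$ of these points, and a shared point is blown up once. The framed dual graph of the exceptional curves is $\widetilde\Gamma$.

In both cases let $S_0$ be the section $Y=\infty$ and let $S_i$ be the strict transform of the $i$th curve. These $N+1$ sections are disjoint.

\begin{lemma}\label{lem:fibers}
The substitution \eqref{eq:param} defines a proper birational morphism $\phi_L:Z_L\to\XX_L$ with $\phi_L^*\Sigma_i=S_i$. The morphism $\phi_K$ is an isomorphism. The morphism $\phi_\kk$ is the minimal resolution of $\XX_\kk$, and $(\XX_\kk,0)$ is a rational singularity with reduced fundamental cycle and graph $\Gamma$.
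\end{lemma}

\begin{proof}
We claim that $\psi_i/(Y-g_i)$ has polar divisor $S_i$ and that its divisor of zeros is disjoint from $S_i$. The horizontal part of its divisor is $S_0-S_i$, so only components of fibers need checking.

For $L=K$, both $\psi_i$ and $Y-g_i$ have order one along $E_\xi$ if $\xi\in C_i$. Along all other components of fibers $Y-g_i$ has order zero, and so has $\psi_i$ along those which meet $S_i$. For $L=\kk$, the function $x^{|C_i|}$ has order $|C_i|$ along every component over $x=0$. The order of $Y-\bar g_i$ along the $h$th curve of the $j$th path is $\min(h,|C_i\cap C_j|)$. This is at most $|C_i|$, with equality on the curve which meets $S_i$. The claim follows.

The corresponding statement for $Y$ and $S_0$ is clear. So $1$, $Y$ and the functions $\psi_i/(Y-g_i)$ generate the line bundle of $S_0+\dots+S_N$, and they define $\phi_L$. It is proper because $Z_L$ is proper over $B_L$, and birational by the proof of Lemma~\ref{lem:flat}. It contracts exactly the components of fibers which meet no $S_i$. Since $\XX_L$ is normal, it is an isomorphism away from these components.

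For $L=K$ there are none, since the $C_i$ cover $V$. For $L=\kk$ they are the curves of $\Gamma$. They form a nonempty tree of smooth rational curves with framings at most $-2$. Their image is therefore a singular point, necessarily $0$, and the resolution is minimal. At each vertex the sum of the framing and the degree is at most zero, so the fundamental cycle is reduced. It has arithmetic genus zero, so the singularity is rational by Artin's criterion \cite{Ar}.
\end{proof}

\subsection{The Milnor fiber}

\begin{proof}[Proof of Theorem~\ref{thm:picture}]
By Lemmas~\ref{lem:flat} and~\ref{lem:fibers}, $\XX$ is a smoothing of a singularity of the required kind.

For a vertex $a$ of $\widetilde\Gamma$, let $\mathbf 1_a\in\Z^N$ be the indicator vector of the set of paths through $a$. Then
\[
I^TI=\bigl(|C_i\cap C_j|\bigr)_{i,j}=\sum_a\mathbf 1_a\mathbf 1_a^T .
\]
The terminal vertices contribute the identity matrix and the other terms are positive semidefinite. So $I$ is injective.

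We now apply Lemma~\ref{lem:sequence}. The reduced cohomology of $F$ lies in degree two. It is free on the classes of $\Sigma_0,\dots,\Sigma_N$, since these sections meet the $N+1$ lines of $F$ bijectively and transversally.

Because $\OO$ is strictly henselian, the equation $x=\xi$ cuts out a single $\overline K$-point of $\DD$ for each $\xi\in V$. By Lemma~\ref{lem:fibers}, $\XX\times_B\DD$ is thus the blowup of $\PP^1\times\DD$ at $|V|$ points. The scheme $\DD$ is a limit of affine \'etale $B_{\overline K}$-schemes, so the projective bundle and blowup formulas apply. Since $\DD$ is acyclic, the reduced cohomology of $\XX\times_B\DD$ lies in degree two and is free on the classes of $S_0$ and the $E_\xi$. The divisor of $Y-g_i$ gives
\[
\mathrm{sp}[\Sigma_0]=[S_0],\qquad \mathrm{sp}[\Sigma_i]=[S_0]-\sum_{\xi\in C_i}[E_\xi].
\]
Hence $\widetilde H^1(M,\Lambda)=\ker(I\otimes\Lambda)$ and $\widetilde H^2(M,\Lambda)=\coker(I\otimes\Lambda)$, and the other groups vanish. The theorem follows by passing to the limit over $\Lambda=\Z/\ell^m$.
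\end{proof}

\section{The Frobenius recursion}\label{sec:recursion}

It remains to construct pictures with $|V|=N$. In this section and the next we assume $p>0$. Fix a nonzero element $\eps\in t\OO$. We look for pictures in which the curves are determined by their marked points.

\begin{definition}
An \emph{$\eps$-system of type $(n,d)$} consists of a set $V\subset t\OO$ with $n$ elements and $n$ distinct subsets $A_1,\dots,A_n$ covering $V$, each with $d$ elements, such that for $i\neq j$
\begin{equation}\label{eq:system}
\psi_{A_i}-\psi_{A_j}=\eps\,u_{ij}\,\psi_{A_i\cap A_j}\qquad\text{with $u_{ij}$ a local unit.}
\end{equation}
The system is \emph{linked} if any two of the $A_i$ meet. It is \emph{centered} if
\[
\psi_V\equiv x^n\quad\text{and}\quad\psi_{A_i}\equiv x^d\pmod\eps\qquad\text{for all }i.
\]
\end{definition}

\begin{lemma}\label{lem:systempicture}
A linked $\eps$-system of type $(n,d)$ with $n\geq2$ gives a picture with $|V|=N=n$, by setting $C_i=A_i$ and $g_i=(\psi_{A_i}-\psi_{A_1})/\eps$.
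\end{lemma}

\begin{proof}
The sets meet pairwise, are distinct and have the same size, so (P1) holds. By \eqref{eq:system}, the $g_i$ lie in $\OO[x]$ and satisfy (P2).
\end{proof}

\begin{proposition}\label{prop:step}
Let $(V,(A_i))$ be a linked and centered $\eps$-system of type $(n,d)$, where $d$ is a power of $p$, possibly $d=1$. Suppose that $\eps=\tau^d$ for some $\tau\in\OO$ and that $\eps$ divides $p\tau$. Let $k\geq2$ satisfy $kn>2d$, and let $\zeta_1,\dots,\zeta_k\in\OO$ be distinct modulo $t$. Put
\[
A_{m,i}=A_i+\tau\zeta_m,\qquad V'=\bigcup_{m=1}^k(V+\tau\zeta_m),\qquad A'_{m,i}=V'\setminus A_{m,i}.
\]
Then the following hold.
\begin{enumerate}
\item $(V',(A'_{m,i}))$ is a linked $\eps$-system of type $(kn,kn-d)$.
\item $|A'_{m,i}\setminus A'_{l,j}|$ equals $|A_i\setminus A_j|$ if $m=l$, and equals $d$ if $m\neq l$.
\item If $\prod_m(x-\tau\zeta_m)\equiv x^k\pmod\eps$, the new system is centered.
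\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the translates $A_{m,i}$ satisfy \eqref{eq:system}. For two sets with the same $m$ this follows by translating $x$.

Write $\psi_{A_i}=x^d+\eps Q_i$ with $Q_i\in\OO[x]$. Since the system is linked, $Q_i-Q_j=u_{ij}\psi_{A_i\cap A_j}$ lies in $\mm$. So all $Q_i$ have the same class $\gamma\in\kk$ modulo $\mm$. Since $p$ divides $\binom db$ for $0<b<d$,
\[
(x-\tau\zeta_m)^d\in x^d+\eps(-\zeta_m)^d+p\tau x\,\OO[x].
\]
We have $\psi_{A_{m,i}}(x)=\psi_{A_i}(x-\tau\zeta_m)$, and $\eps$ divides $p\tau$. Therefore
\begin{equation}\label{eq:translate}
\psi_{A_{m,i}}=x^d+\eps Q_{m,i},\qquad Q_{m,i}\in\OO[x],\qquad Q_{m,i}\equiv\gamma-\bar\zeta_m^{\,d}\pmod\mm .
\end{equation}
The $\bar\zeta_m^{\,d}$ are distinct because Frobenius is injective. Hence for $m\neq l$ the difference $\psi_{A_{m,i}}-\psi_{A_{l,j}}$ is $\eps$ times a local unit. In particular it has no zero in $t\OO$, so $A_{m,i}\cap A_{l,j}=\emptyset$, and \eqref{eq:system} holds for this pair too. As the $A_i$ cover $V$, the $k$ translates of $V$ are disjoint and $|V'|=kn$.

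Next we pass to complements. If $A,A^*\subset V'$ satisfy $\psi_A-\psi_{A^*}=\eps u\,\psi_{A\cap A^*}$, then
\begin{equation}\label{eq:complement}
\psi_{V'\setminus A}-\psi_{V'\setminus A^*}
=\psi_{V'}\,\frac{\psi_{A^*}-\psi_A}{\psi_A\psi_{A^*}}
=-\eps u\,\psi_{V'\setminus(A\cup A^*)} .
\end{equation}
So the $kn$ distinct sets $A'_{m,i}$ satisfy \eqref{eq:system}. They cover $V'$ because $k\geq2$, and any two have at least $kn-2d>0$ common elements. This proves (1). Statement (2) follows from $A'_{m,i}\setminus A'_{l,j}=A_{l,j}\setminus A_{m,i}$.

Under the hypothesis of (3), modulo $\eps$ we have
\[
\psi_{V'}=\prod_m\psi_V(x-\tau\zeta_m)\equiv\prod_m(x-\tau\zeta_m)^n\equiv x^{kn}.
\]
Together with \eqref{eq:translate} this gives $x^d\psi_{A'_{m,i}}\equiv x^{kn}$, and so $\psi_{A'_{m,i}}\equiv x^{kn-d}$.
\end{proof}

\section{Graphs with many nodes}\label{sec:graphs}

To iterate Proposition~\ref{prop:step} we need $kn-d$ to be a power of $p$ again, and we need $k$ to be large enough for the new system to be centered. Let $q>1$ be a power of $p$ and put
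\[
d_h=q^{(3^h-1)/2},\qquad\text{so that}\qquad d_0=1,\quad d_1=q,\quad d_2=q^4,\quad d_3=q^{13},\ \dots
\]
Let $n_0=1$ and $k_0=q+1$. For $h\geq1$ put
\[
q_h=\frac{d_h}{d_{h-1}}=q^{3^{h-1}},\qquad n_h=d_{h-1}+d_h,\qquad k_h=q_h(q_h^2-q_h+1).
\]

\begin{lemma}\label{lem:numbers}
For all $h\geq0$ we have $k_hn_h=n_{h+1}=d_h+d_{h+1}$. For $h\geq1$, the number $k_h$ is divisible by $p$ and $k_h>d_h$.
\end{lemma}

\begin{proof}
The case $h=0$ is clear. For $h\geq1$ we have $q_{h+1}=q_h^3$, so
\[
k_hn_h=d_{h-1}q_h(1+q_h)(q_h^2-q_h+1)=d_h(1+q_h^3)=d_h+d_{h+1}.
\]
Moreover $p$ divides $q_h$, and $k_h>q_h^2>q_h^{3/2}>d_h$.
\end{proof}

\begin{definition}
For $r\geq1$ and $k\geq2$, the graph $\Gamma(q,r,k)$ has distinguished vertices of levels $r,r-1,\dots,0$ and is built as follows.
\begin{itemize}
\item There is one vertex of level $r$. It has framing $-k-1$ and $k$ successors, and it carries one further arm, a chain of length $kn_r-2d_r-1\geq1$.
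\item A vertex of level $h$, where $0<h<r$, has framing $-k_h-1$ and $k_h$ successors.
\item The successors of a vertex of level $h$ have level $h-1$. Each is joined to it through a chain of length $d_h-d_{h-1}-1$.
\item The vertices of level $0$ are leaves with framing $-q-2$.
\end{itemize}
The nodes are the vertices of positive level.
\end{definition}

\begin{theorem}\label{thm:tower}
If $v(p)\geq d_r-1$, there is a picture over $\OO$ with graph $\Gamma(q,r,k)$ and $|V|=N=kn_r$. Hence some rational singularity over $\kk$ with this graph has a \QHD smoothing over $\OO$.
\end{theorem}

\begin{proof}
Put $\eps=t^{d_r}$, and $\tau_h=t^{d_r/d_h}$ for $0\leq h\leq r$. Then $\eps=\tau_h^{d_h}$, and $\eps$ divides $p\tau_h$ by the assumption on $v(p)$.

We construct a linked and centered $\eps$-system of type $(n_h,d_h)$ for $h=0,\dots,r$. For $h=0$ take $V=A_1=\{0\}$. Given the system for some $h<r$, apply Proposition~\ref{prop:step} with $\tau_h$ and $k_h$ translates. By Lemma~\ref{lem:numbers} we have $k_hn_h>2d_h$, and the result is a linked system of type $(n_{h+1},d_{h+1})$. We must choose the $\zeta_m$ so that it is centered. For $h=0$ any choice works, since $\tau_0=\eps$. For $h\geq1$ take the roots of $x^{k_h}-x$. Since $p$ divides $k_h$, this polynomial is separable modulo $t$, so its roots lie in $\OO$ and have distinct reductions. Since $k_h-1\geq d_h$,
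\[
\prod_m(x-\tau_h\zeta_m)=x^{k_h}-\tau_h^{k_h-1}x\equiv x^{k_h}\pmod\eps ,
\]
as required.

Apply Proposition~\ref{prop:step} once more, with $\tau_r$ and any $k$ elements of $\OO$ with distinct reductions. This is allowed because $kn_r\geq2n_r>2d_r$. We get a linked system of type $(kn_r,d)$, where $d=kn_r-d_r$. By Lemma~\ref{lem:systempicture} it gives a picture with $|V|=N=kn_r$.

It remains to find the graph. The sets are indexed by words $(m_r,\dots,m_0)$, with $1\leq m_r\leq k$ and $1\leq m_h\leq k_h$ for $h<r$. Suppose that $h$ is the largest index at which the words of two sets $C,C^*$ differ. By Proposition~\ref{prop:step}(2) we have $|C\setminus C^*|=d_h$, so
\[
|C|=d,\qquad |C\cap C^*|=d-d_h .
\]
Thus the paths of $\widetilde\Gamma$ branch exactly at their $(d-d_h)$th vertices, for $h=r,\dots,0$. Such a vertex has $k$ children if $h=r$ and $k_h$ children otherwise. For $h=0$ its $q+1$ children are terminal. By Definition~\ref{def:graph} the graph is $\Gamma(q,r,k)$, and Theorem~\ref{thm:picture} gives the smoothing.
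\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a root of $T$. Choose $r\geq1$ and a power $q>1$ of $p$ so that every vertex of $T$ has at most $q$ children and lies at distance at most $r$ from the root. Let $\Gamma=\Gamma(q,r,q)$ and $e=d_r-1$. Every vertex of positive level in $\Gamma$ has at least $q$ successors. Send the root of $T$ to the vertex of level $r$, and inductively send the children of each vertex to distinct successors of its image. This embeds a subdivision of $T$ in $\Gamma$. All the rings in the statement satisfy $v(p)\geq e$, so Theorem~\ref{thm:tower} applies.
\end{proof}

\begin{example}
Let $p=q=2$, so that $d_1=2$, $d_2=16$, $k_1=6$ and $n_2=18$. The graph $\Gamma(2,2,k)$ has $k+1$ nodes and has a \QHD smoothing whenever $v(2)\geq15$. So a single ring $\OO$ suffices for an unbounded number of nodes. Figure~\ref{fig:example} shows the case $k=2$, which comes from $36$ curves and $36$ points. This graph has $44$ vertices. Its anticanonical cycle $Z_K$ has coefficient $16/5$ at the vertex of level $2$, $9/5$ at level $1$ and $19/20$ at level $0$. Hence $Z_K^2=-44$, in agreement with the identity $Z_K^2+|\Gamma|=0$ of \cite[Theorem 4.1]{Be}.
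\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-3,0)--(3,0);
\draw (0,0)--(0,-1.8);
\fill (0,0) circle (2pt) node[above]{$-3$};
\foreach \y in {-0.6,-1.2,-1.8}{\fill (0,\y) circle (2pt) node[right]{$-2$};}
\fill (-3,0) circle (2pt) node[below right]{$-7$};
\fill (3,0) circle (2pt) node[below left]{$-7$};
\node[above] at (-1.5,0) {$13$};
\node[above] at (1.5,0) {$13$};
\foreach \y in {-1.25,-0.75,-0.25,0.25,0.75,1.25}{
\draw (3,0)--(4.3,\y); \fill (4.3,\y) circle (2pt) node[right]{$-4$};
\draw (-3,0)--(-4.3,\y); \fill (-4.3,\y) circle (2pt) node[left]{$-4$};}
\end{tikzpicture}
\caption{The graph $\Gamma(2,2,2)$. Each edge labeled $13$ stands for a chain of length $13$.}
\label{fig:example}
\end{figure}

\section{Star-shaped graphs}\label{sec:stars}

\subsection{Clusters}
Beke's combinatorial smoothing of $Cl(k,n)$ is the following set system. The set $V$ is the disjoint union of $k$ clusters $V_1,\dots,V_k$, each with $n$ elements, and there is one curve
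\[
C_\xi=(V\setminus V_m)\cup\{\xi\}
\]
for each $m$ and each $\xi\in V_m$.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Suppose first that $q=n-1$ is a power of $p$ and that $v(p)\geq q-1$. Apply Theorem~\ref{thm:tower} with $r=1$. The system of type $(n_1,d_1)$ consists of all $q$-element subsets of a set with $q+1$ elements. The complements of their translates are the sets $C_\xi$. So the picture realizes Beke's system and gives a \QHD smoothing, and $Cl(k,q+1)=\Gamma(q,1,k)$.

Let $\zeta_1,\dots,\zeta_k$ be the elements used in the last step, and put $c=(k-2)n+2$. For $\xi\in V_m$ and $\eta\in V_l$ with $m\neq l$, equations \eqref{eq:translate} and \eqref{eq:complement} give
\[
\bar g_\xi-\bar g_\eta=(\bar\zeta_m^{\,q}-\bar\zeta_l^{\,q})\,x^c+\text{higher order terms}.
\]
The central curve is the $c$th exceptional curve on every path. Fix $\eta\in V_1$ and use $(Y-\bar g_\eta)/x^c+\bar\zeta_1^{\,q}$ as a coordinate on it. The arms then meet it at $\bar\zeta_1^{\,q},\dots,\bar\zeta_k^{\,q}$ and $\infty$. Since $\kk$ is perfect and the $\bar\zeta_m$ are arbitrary distinct elements, every configuration of $k+1$ points on $\PP^1$ occurs.

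Conversely, suppose that the system is realized by a picture over $\OO$, where now $p\geq0$. Put $d=n-1\geq2$, and $P_\xi=\psi_{V_m\setminus\{\xi\}}$ for $\xi\in V_m$. For any three curves, the three cyclic differences of their polynomials $g$ add up to zero. Apply (P2) to this identity and cancel the common factor. For distinct $\xi,\xi'\in V_m$ and $\eta\in V_l$ with $l\neq m$, we obtain
\[
u\,P_\eta+u'\,(x-\xi')+u''\,(x-\xi)=0
\]
with local units $u,u',u''$. Evaluating at $x=\xi$ gives
\[
v(\xi-\xi')=\sum_{\eta'\in V_l\setminus\{\eta\}}v(\xi-\eta').
\]
The left side does not depend on $\eta$, so all the numbers $v(\xi-\eta')$ with $\eta'\in V_l$ are equal to $v(\xi-\xi')/d$. This value does not depend on $l$. Exchanging the roles of $\xi$ and $\eta'$, we find a single integer $\delta>0$ such that differences of points in distinct clusters have valuation $\delta$, while differences of distinct points in one cluster have valuation $d\delta>\delta$.

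Now take $\xi_1,\xi_2,\xi_3$ in three different clusters. The same identity reads
\[
u_1P_{\xi_1}+u_2P_{\xi_2}+u_3P_{\xi_3}=0
\]
with local units $u_m$. Substitute $x=\xi_1+t^\delta U$, divide by $t^{d\delta}$ and reduce modulo $t$. The result is a relation
\[
b_1(U-a_1)^d+b_2(U-a_2)^d+b_3(U-a_3)^d=0
\]
with $b_m\in\kk^\times$ and distinct $a_m\in\kk$. After homogenizing and changing coordinates linearly, it says that $(U_0+U_1)^d$ is a linear combination of $U_0^d$ and $U_1^d$. So $\binom db=0$ in $\kk$ for all $0<b<d$. Since $d\geq2$, this forces $p>0$ and $d$ to be a power of $p$.
\end{proof}

\begin{example}
The graph $Cl(3,3)$ has a node with framing $-4$, joined to three leaves with framing $-4$ and to a chain of length four. Take $\OO=W(\overline{\mathbb F}_2)$, $t=2$ and $\eps=4$. The nine points can be taken to be $2\zeta+4\zeta'$ with $\zeta^3=\zeta'^3=1$, where $\zeta$ labels the cluster. The equations \eqref{eq:X} of this \QHD smoothing are then defined over the Eisenstein integers localized at $2$.
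\end{example}

\subsection{Finite projective planes}
Beke also observes that a projective plane of order $q$ is a combinatorial smoothing of a star-shaped graph $fpp(q)$. Its node has framing $-q^2-q-2$, and its $q^2+q+1$ arms are chains of length $q-1$. The planes over finite fields give weighted homogeneous examples outside Theorem~\ref{thm:complex}.

\begin{proposition}
Let $q>1$ be a power of $p$ and suppose that $v(p)\geq q-1$. Then some rational singularity with graph $fpp(q)$ has a \QHD smoothing over $\OO$. If $v(p)\geq q$, the singularity can be taken to be weighted homogeneous.
\end{proposition}

\begin{proof}
Choose an affine chart of $\PP^2_\kk$ which contains all points of $\PP^2(\mathbb F_q)$ and in which they have distinct first coordinates. The $\mathbb F_q$-lines are then graphs of affine functions, with distinct slopes $a_j\in\kk$. Since $\OO/p\OO$ is a $\kk$-algebra, we can lift the points to $(\alpha_s,\beta_s)\in\OO^2$ so that all collinearities hold modulo $p$.

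Let $h_j\in\OO[U]$ be the polynomial of degree at most $q$ which interpolates the $q+1$ lifted points of the $j$th line. Its coefficients of degree at least two are divisible by $p$. Hence $g_j(x)=t\,h_j(x/t)$ lies in $\OO[x]$, and its linear coefficient reduces to $a_j$. Let $V$ be the set of all $t\alpha_s$, and let $C_j\subset V$ correspond to the points of the $j$th line. If $C_i\cap C_j=\{\xi\}$, then $g_i-g_j$ is divisible by $x-\xi$, and the quotient is congruent to $a_i-a_j\neq0$ modulo $\mm$. So we have a picture with $|V|=N=q^2+q+1$ and graph $fpp(q)$, and Theorem~\ref{thm:picture} applies.

If $v(p)\geq q$, then $\bar g_j=a_jx$. On the chart $w=1$, the reductions of the equations \eqref{eq:X} are then homogeneous for the weights $1,1,q$ of $x,y,z_i$.
\end{proof}

\begin{remark}
We have not classified the singularities with a \QHD smoothing in characteristic $p$. In particular, we do not know whether they must be rational, or whether every tree is homeomorphic to the whole resolution graph of one of them.
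\end{remark}

\end{document}
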